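\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\td}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{On the nonexistence of toric ALE gravitational instantons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gibbons and Bando--Kasue--Nakajima conjectured that every simply connected, Ricci-flat, asymptotically locally Euclidean (ALE) four-manifold is hyper-K\"ahler. We prove the toric case of this conjecture for almost every group at infinity. In particular, we show that if the lens space $L(p,q)$ is the boundary at infinity of a toric ALE instanton, then $q$ is a square modulo every prime $\ell\equiv1\pmod 4$ that divides $p$ to an odd power. We also prove that the conjecture becomes false if an arbitrarily small conical deficit is allowed.
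\end{abstract}

\maketitle

\section{Introduction}

A gravitational instanton is a complete Ricci-flat Riemannian four-manifold $(M,\mathbf g)$ whose curvature decays at infinity. It is asymptotically locally Euclidean (ALE) if it approaches a flat cone $\R^4/\Gamma$. Such spaces model the singularities that form in non-collapsing sequences of Einstein four-manifolds. The hyper-K\"ahler ones have $\Gamma\subset SU(2)$ and were classified by Kronheimer~\cite{Kron}. A long-standing conjecture of Gibbons~\cite{Gibbons} and Bando, Kasue and Nakajima~\cite{BKN} asserts that there are no other simply connected examples. For $\Gamma\subset SU(2)$ it has been verified under a spin hypothesis~\cite{Nakajima} and for Hermitian metrics~\cite{Li}.

Instantons with a torus symmetry are the natural testing ground. Their topology is recorded by a \emph{rod structure}, and Kunduri and Lucietti proved that each admissible rod structure carries a unique Ricci-flat metric with given asymptotics, possibly with conical singularities~\cite{KL1,KL2}. They left open the question of when these singularities can be removed. For ends of cubic volume growth this happens more often than had been conjectured. Li and Sun found infinitely many new asymptotically flat instantons~\cite{LS1}, and a non-Hermitian asymptotically locally flat one was found in~\cite{ADN1,Jones}.

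No new ALE instanton has appeared. The toric conjecture is known for Hermitian metrics~\cite{AL}, for spin manifolds and for $\Gamma=\Z_2$~\cite{LS2}, and for actions with four fixed points~\cite{ADN2}. In general the boundary at infinity of a toric ALE instanton is a lens space $L(p,q)$. Andersson, Dahl and Nilsson recently proved the conjecture when $q\equiv\pm1\pmod p$, that is, for $\Gamma\subset SU(2)$~\cite{ADN3}. What remains is to show that no other lens space occurs. To our knowledge this was not known for a single lens space, the first open case being $L(5,2)$. Our main result is the following.

\begin{theorem}\label{th:main}
Let $L(p,q)$ be the boundary at infinity of a toric ALE instanton. Then $q$ is a square modulo every prime $\ell\equiv1\pmod4$ that divides $p$ to an odd power.
\end{theorem}

No assumption is made on the topology of $M$. The theorem excludes $L(5,2)$, $L(10,3)$, $L(13,2)$, $L(13,5)$, $L(15,2)$ and, in fact, almost all lens spaces.

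\begin{corollary}\label{cor:density}
Of the $(3/\pi^2+o(1))x^2$ coprime pairs with $1\le q\le p\le x$, only $O(x^2(\log x)^{-1/4})$ can arise from a toric ALE instanton. Thus the toric conjecture holds for a set of groups at infinity of density one.
\end{corollary}

The proof has an analytic part and an arithmetic part. We first show that the cone angles of the metrics of~\cite{KL2} are, up to a factor $2\pi$, the leading principal minors of a matrix $X$ which minimises a strictly convex function on a symmetric space. For a smooth instanton it follows that $X$ is the \emph{only real solution} of a system of polynomial equations with rational coefficients. Its entries therefore generate a number field with exactly one real embedding, and such a field has odd degree. Springer's theorem on quadratic forms then constrains the intersection form of $M$, and hence its boundary.

The analytic part integrates the Hauser--Ernst linear system~\cite{HE} around the boundary of the orbit space, a technique developed for black holes~\cite{Varzugin,LT}. The closest earlier results are the Hankel determinant formula for toric instantons in~\cite{ADN1}, of which our equation \eqref{eq:polygon} is a matrix counterpart, and Aksteiner's convex potential for the cone angles~\cite{Aksteiner,ADN2}. That potential is a function of the rod lengths. We hold the rod lengths fixed and vary $X$, which lets us control real solutions that do not come from a metric.

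It may seem surprising that number theory should enter. Our second result shows that no proof of the conjecture can remain valid for cone angles in a fixed neighbourhood of $2\pi$.

\begin{theorem}\label{th:almost}
For every $\varepsilon>0$ there is a toric Ricci-flat ALE metric, on a smooth simply connected four-manifold with indefinite intersection form, that is smooth apart from one and the same cone angle $2\pi\theta$ along each sphere of a compact chain, where $1-\varepsilon<\theta\le1$.
\end{theorem}

Hyper-K\"ahler ALE spaces have definite intersection form, so these metrics do not live on any of Kronheimer's manifolds. We emphasise that we do not settle the toric conjecture for every group. Theorem~\ref{th:main} says nothing about $L(7,2)$ or $L(8,3)$, for example.

This paper is organised as follows. In Section~\ref{sec:toric} we recall the structure of toric ALE instantons. In Section~\ref{sec:linear} we integrate the linear system. In Section~\ref{sec:var} we derive the variational formula for the cone angles and prove Theorem~\ref{th:main} and its corollary. In Section~\ref{sec:almost} we prove Theorem~\ref{th:almost}.

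\section{Toric ALE gravitational instantons}\label{sec:toric}

\subsection{Einstein equations and rod structure}

\begin{definition}
A \emph{toric ALE instanton} is a complete, connected, orientable, Ricci-flat four-manifold $(M,\mathbf g)$ with an effective isometric action of the $2$-torus, such that the complement of a compact set is diffeomorphic to the complement of a ball in a flat cone $(\R^4/\Gamma,\mathbf g_0)$, with $|\nabla^i(\mathbf g-\mathbf g_0)|=O(r^{-\tau-i})$ for some $\tau>0$ and all $i\geq0$.
\end{definition}

We use the following standard facts, see~\cite[\S2]{ADN3} and~\cite[\S2]{KL2}. The manifold $M$ is simply connected, and the chart at infinity can be chosen so that the torus rotates the two factors of $\R^4=\mathbb C^2$. Identify the Killing fields of the action with $\R^2$, in such a way that the $2\pi$-periodic ones form $\Z^2$, and let $g$ be their Gram matrix. In Weyl--Papapetrou coordinates the orbit space is the half-plane $\{(\rho,z)\,|\,\rho\ge0\}$, and
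\begin{equation}\label{eq:einstein}
\det g=\rho^2,\qquad \td(\rho\, g^{-1}\star\td g)=0,
\end{equation}
where $\star\td z=\td\rho$ and $\star\td\rho=-\td z$.

The fixed points lie over corners $z_1<\dots<z_n$ on the axis $\rho=0$. These divide the axis into rods $I_j=(z_j,z_{j+1})$, $0\le j\le n$, where $z_0=-\infty$ and $z_{n+1}=\infty$. Over $I_j$ a primitive vector $v_j\in\Z^2$ vanishes, and signs can be chosen so that
\begin{equation}\label{eq:chain}
\det(v_{j-1},v_j)=1,\qquad v_{j-1}+v_{j+1}=\kappa_jv_j,\qquad \kappa_j\in\Z .
\end{equation}
We call a sequence $v=(v_0,\dots,v_n)$ in $\Z^2$ with $n\geq2$ that satisfies \eqref{eq:chain} a \emph{chain}. (If $n=1$ then $\Gamma$ is trivial and Theorem~\ref{th:main} is empty.) For an ALE end $\det(v_0,v_n)=\sigma p$ with $p=|\Gamma|$ and $\sigma=\pm1$. Put
\[
a_j=\det(v_0,v_j),\qquad b_j=\sigma\det(v_j,v_n).
\]
Then $a_0=b_n=0$, $a_1=1$, $a_n=\sigma p$, $b_0=p$, $b_{n-1}=\sigma$, and
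\begin{equation}\label{eq:plucker}
p\det(v_j,v_m)=b_ja_m-a_jb_m .
\end{equation}
The boundary at infinity is $L(p,q)$ with $q\equiv\pm b_1^{\pm1}\pmod p$.

Let $Q$ be the tridiagonal matrix with diagonal entries $\kappa_1,\dots,\kappa_{n-1}$ and adjacent entries $-1$. Up to sign, this is the intersection form of $M$ in the basis of spheres over the finite rods. Expanding along the last row gives $\det Q=\det(v_0,v_n)$. Define symmetric $n\times n$ matrices by
\begin{equation}\label{eq:GT}
G_{mj}=\frac{a_mb_j}{p}\quad(1\le m\le j\le n),\qquad T=G+\frac{aa^T}{p},
\end{equation}
where $a=(a_1,\dots,a_n)^T$. From \eqref{eq:chain} and \eqref{eq:plucker} we get $G=Q^{-1}\oplus0$. Since $a_n\ne0$, it follows that
\begin{equation}\label{eq:TQ}
T\cong Q\oplus\langle p\rangle\qquad\text{as quadratic forms over }\Q .
\end{equation}

We write $S_{[j]}$ for the leading $j\times j$ block of a matrix $S$, and similarly for vectors. A symmetric $j\times j$ matrix with entries $a_my_i$ for $m\le i$ has determinant $a_1y_j\prod_{i=2}^j(a_iy_{i-1}-a_{i-1}y_i)$. Hence, for any constant $c$,
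\begin{equation}\label{eq:minors}
\det\left(G+c\,\frac{aa^T}{p}\right)_{[j]}=\frac{b_j+ca_j}{p}.
\end{equation}

A \emph{conical} toric ALE instanton is defined in the same way, except that the metric may have a cone angle $2\pi\theta_j$ along the sphere over each finite rod $I_j$. This means that near any point of the axis the metric extends smoothly once the torus lattice is changed so that the vectors $v_j/\theta_j$ of the adjacent rods are part of a basis. The word `smooth' will then refer to these local extensions. We set $\theta_0=\theta_n=1$. The following result is needed only for Theorem~\ref{th:almost}.

\begin{theorem}[Kunduri--Lucietti~{\cite[Theorem 1.1]{KL2}}]\label{th:KL}
For any chain with $\det(v_0,v_n)\ne0$ and any $z_1<\dots<z_n$, there is a conical toric ALE instanton with this rod structure.
\end{theorem}

For the regularity of these metrics at the axis and their decay at infinity, see~\cite[\S4]{LS1} and the explicit formula in~\cite{ADN1}.

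\subsection{Ernst potentials}

Define a $2\times2$ matrix $A$ by $g(w,w')=\det(w',Aw)$, so that $\Tr A=0$ and $A^2=-\rho^2$. By \eqref{eq:einstein} there is a matrix of twist potentials $Y$ with
\[
\td Y=-\rho\,g^{-1}\star\td g=\rho^{-1}A\star\td A,\qquad \Tr Y=2z .
\]
The matrix Ernst potentials $H_\pm=Y\pm A$ then satisfy
\begin{equation}\label{eq:selfdual}
\rho\star\td H_\pm=\mp A\,\td H_\pm .
\end{equation}
Up to sign, the $1$-form $\det(w',\td Y\,w)$ is the contraction of the Killing field $w'$ with the four-dimensional Hodge dual of $\td w^\flat$. Therefore $H_\pm$ and $z$ are smooth invariant functions on $M$, and along $I_j$ the image of $\partial_zH_\pm$ lies in $\R v_j$. Taking the trace, we deduce that
\begin{equation}\label{eq:axisH}
\partial_zH_\pm\,v_j=2v_j,\qquad \partial_zH_\pm\,v_{j+1}=2(E_j^\pm)'\,v_j\qquad\text{on }I_j,
\end{equation}
where $E_j^\pm(z)=\frac12\det(H_\pm v_{j+1},v_{j+1})$ and we define $v_{n+1}=-v_{n-1}$, $\kappa_n=0$. Since $A$ vanishes at the corners, the values of $E_j^\pm$ there do not depend on the sign.

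\begin{example}[Flat space]\label{ex:flat}
Let $w_0,w_1$ be the unit rotations of the two factors of $\mathbb C^2$, with norms $r_0,r_1$, and let $\delta=\det(w_0,w_1)$. If $w_0$ vanishes on the lower rod, then $\rho=r_0r_1/|\delta|$, $z=(r_0^2-r_1^2)/(2|\delta|)$ and
\[
H_\pm w_0=\frac{-r_1^2w_0\pm\sgn(\delta)\,r_0^2w_1}{|\delta|},\qquad H_\pm w_1=\pm\sgn(\delta)H_\pm w_0 .
\]
In particular, $H_\pm$ annihilates the constant vector $w_0\mp\sgn(\delta)w_1$.
\end{example}

Near the fixed point over $z_i$, the functions $H_\pm$ and $z$ agree, up to constants and errors $o(r^2)$, with this model for $w_0=v_{i-1}/\theta_{i-1}$ and $w_1=v_i/\theta_i$. Setting $r_0=0$ gives
\begin{equation}\label{eq:corner}
\lim_{z\uparrow z_i}\frac{E^\pm_{i-1}(z)-E_{i-1}(z_i)}{z-z_i}=\pm\frac{\theta_i}{\theta_{i-1}} .
\end{equation}

\section{The linear system}\label{sec:linear}

Throughout this section $(M,\mathbf g)$ is a toric ALE instanton, possibly conical.

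\subsection{Integration along the boundary}

For a spectral parameter $k$, set $\Lambda_\pm=z-k\pm A$ and $\lambda^2=\det\Lambda_\pm=(z-k)^2+\rho^2$. Where $\lambda\ne0$, consider the equation
\begin{equation}\label{eq:linear}
\td f=\Omega_\pm f,\qquad \Omega_\pm=-\tfrac12\Lambda_\pm^{-1}\td H_\pm=-\frac{(z-k)\,\td H_\pm+\rho\star\td H_\pm}{2\lambda^2},
\end{equation}
for a two-component vector $f$. Note that $\Tr\Omega_\pm=-\td\lambda/\lambda$.

Let us check that \eqref{eq:linear} is integrable. We have
\[
\td\Omega_\pm-\Omega_\pm\wedge\Omega_\pm=\tfrac14\Lambda_\pm^{-1}\,\xi\wedge\eta,\qquad \xi=\td(2\Lambda_\pm-H_\pm),\quad \eta=\Lambda_\pm^{-1}\td H_\pm .
\]
Here $\xi$ is the adjugate of $\td H_\mp$. Thus \eqref{eq:selfdual} gives $\rho\star\xi=\mp\xi A$ and $\rho\star\eta=\mp A\eta$, so $\xi\wedge\eta=\star\xi\wedge\star\eta=-\xi\wedge\eta=0$.

For real $k$, the form $\Omega_\pm$ is smooth on $M$ away from the orbit over $(0,k)$, and it vanishes on the Killing fields. Hence solutions on the open half-plane extend to the rest of the axis, including the corners.

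\begin{lemma}\label{lem:cont}
If $k\in I_j$, then \eqref{eq:linear} has a solution that is continuous on the closed half-plane and satisfies $\det(v_j,f)\ne0$ at $(0,k)$.
\end{lemma}

\begin{proof}
Near $(0,k)$ we have $\partial_\rho H_\pm=O(\rho)$, so $\Omega_\pm=-\Pi\,\td\lambda/\lambda+O(1)$ with $\Pi=\frac12\partial_zH_\pm(0,k)$. By \eqref{eq:axisH}, $\Pi$ is a projection onto $\R v_j$. On the ray $z=k$ the equation reads $f'=-\Pi f/\lambda+C(\lambda)f$ with $C$ bounded. For $0\ne f_0\in\ker\Pi$, the Volterra equation
\[
f(\lambda)=f_0+\int_0^\lambda\left(1-\Pi+\frac s\lambda\Pi\right)C(s)f(s)\,\td s
\]
gives a solution tending to $f_0$. It varies by $O(\lambda)$ along the semicircles of radius $\lambda$ about $(0,k)$, so it is continuous there.
\end{proof}

On $I_j$ we have $A\,\partial_zH_\pm=0$, so \eqref{eq:linear} becomes $2(z-k)\partial_zf=-\partial_zH_\pm f$. By \eqref{eq:axisH}, the quantities
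\begin{equation}\label{eq:constants}
\varphi_j=\det(v_j,f),\qquad c_j=(k-z)\det(v_{j+1},f)+E_j^\pm(z)\varphi_j
\end{equation}
are locally constant on $I_j\setminus\{k\}$. For the solution in Lemma~\ref{lem:cont} they are constant on every rod. Evaluating $c_j$ at the two ends of $I_j$, whenever these are finite, gives
\begin{equation}\label{eq:ends}
\begin{aligned}
c_j&=(k-z_{j+1})\varphi_{j+1}+E_j(z_{j+1})\varphi_j,\\
c_j&=(k-z_j)(\kappa_j\varphi_j-\varphi_{j-1})+E_j(z_j)\varphi_j .
\end{aligned}
\end{equation}
Hence there are real constants $\gamma_j$, independent of $k$ and of the sign, such that
\begin{equation}\label{eq:rec}
(k-z_{j+1})\varphi_{j+1}+(k-z_j)\varphi_{j-1}=(\kappa_jk-\gamma_j)\varphi_j,\qquad 1\le j\le n-1 .
\end{equation}
The boundary conditions for this recurrence come from the ALE end.

\begin{lemma}\label{lem:infty}
Let $k$ be real and let $f$ solve \eqref{eq:linear} near infinity. Then $\varphi_0=\pm\sigma\varphi_n$. For the upper sign we also have $c_n+\sigma c_0=e(k)\varphi_0$, where $e$ is an entire function independent of $f$.
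\end{lemma}

\begin{proof}
After rescaling, $A$, $z$ and $\td H_\pm$ converge uniformly on large annuli to those of Example~\ref{ex:flat} with $(w_0,w_1)=(v_0,v_n)$. In particular $(E_n^\pm)'$ has a limit $E'$ as $z\to\infty$. By \eqref{eq:constants}, $f$ converges along $I_n$ to $f_\infty=\varphi_n(v_{n+1}-E'v_n)$. By \eqref{eq:axisH} this vector is annihilated by $\lim\partial_zH_\pm$, so it is a multiple of $v_0\mp\sigma v_n$.

Parallel transport from $I_n$ to $I_0$ along large arcs converges to that of the flat model with $k=0$, which fixes $v_0\mp\sigma v_n$. Hence $f\to f_\infty$ along $I_0$ as well. Therefore $\varphi_0=\det(v_0,f_\infty)=\pm\sigma\det(v_n,f_\infty)=\pm\sigma\varphi_n$.

The linear map $(\varphi_0,c_0)\mapsto(\varphi_n,c_n)$ is defined for all complex $k$, by transport along any sufficiently large semicircle, and it is holomorphic in $k$. For real $k$ and two solutions $f,\tilde f$, the product $\lambda\det(f,\tilde f)$ is constant. On the axis $\lambda=|z-k|$ and $(z-k)\det(f,\tilde f)=c_j\tilde\varphi_j-\tilde c_j\varphi_j$. So the map has determinant $-1$. For the upper sign its first row is $(\sigma,0)$, and hence its second row is $(e(k),-\sigma)$.
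\end{proof}

\subsection{Algebraic relations}

We now eliminate the spectral parameter. Let $Z=\diag(z_1,\dots,z_n)$, and let $x^\pm\in\R^{n+1}$ have components $a_j\pm b_j$, $0\le j\le n$.

\begin{proposition}\label{prop:U}
There are real matrices $U^\pm=(U^\pm_{ji})$, $0\le j\le n$, $1\le i\le n$, and vectors $y^\pm$, such that
\begin{gather}
U^+_{ji}=U^-_{ji}\quad(j\ge i),\qquad U^+_{ji}=-U^-_{ji}\quad(j<i),\qquad U^\pm_{ii}=\sqrt{\theta_i/\theta_{i-1}},\label{eq:U1}\\
U^+(U^-)^T=p^{-1}x^+(x^-)^T,\qquad U^+Z(U^-)^T=x^+(y^-)^T+y^+(x^-)^T.\label{eq:U2}
\end{gather}
\end{proposition}

\begin{proof}
For two solutions of \eqref{eq:rec}, the Wronskian $[\varphi,\chi]=(k-z_i)(\varphi_{i-1}\chi_i-\varphi_i\chi_{i-1})$ does not depend on $i$. Let $L,R$ be the solutions, rational in $k$, with
\[
L_0=0,\quad L_1=\frac1{k-z_1},\qquad R_n=0,\quad R_{n-1}=\frac{\sigma}{k-z_n},
\]
and let $W=[R,L]=R_0=\sigma L_n$. As $k\to\infty$ we have $kL_j\to a_j$, $kR_j\to b_j$ and $kW\to p$. Where $W\ne0$, the solutions with $\varphi_0=\pm\sigma\varphi_n$ are the multiples of $\varphi^\pm=L\pm R$. We will find the poles of the rational matrix
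\[
P(k)=\frac{2\varphi^+(\varphi^-)^T}{[\varphi^+,\varphi^-]}=\frac{LL^T-RR^T}{W}+\frac{RL^T-LR^T}{W}.
\]

First consider $k=z_i$. For $k\in I_{i-1}$ with $W(k)\neq0$, the solution of Lemma~\ref{lem:cont} yields a nonzero multiple of $\varphi^\pm$, by Lemma~\ref{lem:infty}. Evaluating \eqref{eq:constants} at $z=k$ gives $c_{i-1}=E^\pm_{i-1}(k)\varphi_{i-1}$. Hence \eqref{eq:ends} and \eqref{eq:corner} imply
\[
\frac{\varphi_i^\pm}{\varphi_{i-1}^\pm}=\frac{E_{i-1}^\pm(k)-E_{i-1}(z_i)}{k-z_i}\longrightarrow\pm\frac{\theta_i}{\theta_{i-1}}\qquad\text{as }k\uparrow z_i .
\]
Put $\psi^\pm=\varphi^\pm/\varphi_i^\pm$. Solving \eqref{eq:rec} outwards from the components $i-1,i$ never requires division by $k-z_i$, so $\psi^\pm$ is regular at $z_i$. At $k=z_i$ the components $j\ge i$ decouple from those with $j<i$. Thus $\psi_j^+(z_i)=\psi_j^-(z_i)$ for $j\ge i$ and $\psi_j^+(z_i)=-\psi^-_j(z_i)$ for $j<i$.

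Now $P$ is unchanged if $\varphi^\pm$ is replaced by $\psi^\pm$, and $[\psi^+,\psi^-]\sim2(k-z_i)\theta_{i-1}/\theta_i$. Define the $i$-th column of $U^\pm$ to be $\sqrt{\theta_i/\theta_{i-1}}\,\psi^\pm(z_i)$. Then \eqref{eq:U1} holds, and $P_{jm}$ has at most a simple pole at $z_i$, with residue $U^+_{ji}U^-_{mi}$.

Next we show that $P$ is regular at all other complex $k$. Each of its two summands solves \eqref{eq:rec} in both indices, so it suffices to examine the entries with indices in $\{0,1\}$. For the antisymmetric summand these are $0$ and $\pm1/(k-z_1)$, so it is regular. Set $\mathsf r=(k-z_1)R_1$ and $\mathsf l=\sigma(k-z_n)L_{n-1}$. The $(1,n-1)$ entry of this summand then shows that $(\mathsf r\mathsf l-1)/W$ is regular. Substituting \eqref{eq:ends} and $\varphi=L+R$ into the last assertion of Lemma~\ref{lem:infty} shows that $(\mathsf r-\mathsf l)/W$ agrees with an entire function on a real interval, and hence everywhere. Therefore
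\[
\frac{1-\mathsf r^2}{W}=\frac{1-\mathsf r\mathsf l}{W}-\mathsf r\,\frac{\mathsf r-\mathsf l}{W}
\]
is regular. This is $(k-z_1)^2$ times the $(1,1)$ entry of the symmetric summand, whose $(0,j)$ entries are $-R_j$.

Since $P$ vanishes at infinity, we conclude that $P=U^+(k-Z)^{-1}(U^-)^T$. On the other hand,
\[
P=\frac{(x^++O(k^{-1}))(x^-+O(k^{-1}))^T}{pk+O(1)} .
\]
Comparing the coefficients of $k^{-1}$ and $k^{-2}$ gives \eqref{eq:U2}.
\end{proof}

\section{Variational formulation}\label{sec:var}

\subsection{Cone angles}

Fix a chain with $\det(v_0,v_n)\neq0$. Let $e_n$ be the last standard basis vector of $\R^n$, and let $\mathcal X$ be the set of positive definite symmetric matrices $X$ such that
\begin{equation}\label{eq:X}
XT^{-1}X=T,\qquad Xe_n=Te_n .
\end{equation}
Note that $\mathcal X$ depends only on the rod vectors.

\begin{theorem}\label{th:angles}
For a conical toric ALE instanton, the function
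\[
\mathcal F(X)=\sum_{j=1}^{n-1}(z_{j+1}-z_j)\log\det X_{[j]}
\]
has a unique minimiser $X$ on $\mathcal X$, and $\theta_j=\det X_{[j]}$ for $1\le j\le n$.
\end{theorem}

For the proof it is convenient to work in a basis that is orthonormal for $X$.

\begin{definition}
A \emph{frame} on $\R^n$ is a pair $(J,u)$, where $u$ is a unit vector and $J$ is a symmetric matrix with $Ju=0$ and $J^2=1-uu^T$. We write $\mathcal E_\pm$ for the $\pm1$ eigenspaces of $J$. The \emph{polygon} of the frame is the sequence of vectors $V_j=(\beta_j,\alpha_j)$ defined by
\[
\det(J+c\,uu^T)_{[j]}=\beta_j+c\alpha_j,\qquad 0\le j\le n .
\]
Thus $V_0=(1,0)$ and $V_n=(0,\pm1)$.
\end{definition}

For an invertible matrix $N$, we claim that $X=NN^T$ lies in $\mathcal X$ if and only if the pair $(J,u)$ defined by
\begin{equation}\label{eq:frame}
NJN^T=G,\qquad Nu=a/\sqrt p
\end{equation}
is a frame. To see this, put $S=J+uu^T$, so that $T=NSN^T$. The first equation in \eqref{eq:X} says that $S^2=1$. Since $Te_n=\sigma a$, the second says that $N^Te_n=\sigma\sqrt p\,u$. This gives $|u|^2=\sigma a_n/p=1$, and $Ju=0$ because $Ge_n=0$. Conversely, for a frame $Ge_n=0$ forces $N^Te_n\in\R u$, so $SN^Te_n=N^Te_n$ and $Te_n=Xe_n$.

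If $N$ is lower triangular, then \eqref{eq:minors} shows that the polygon is
\begin{equation}\label{eq:polygon}
V_j=\frac{(b_j,a_j)}{p\det X_{[j]}} .
\end{equation}

Call a symmetric matrix $B$ \emph{admissible} for a frame if $Bu=0$ and $BJ=-JB$. Equivalently, $B$ annihilates $u$ and interchanges $\mathcal E_+$ and $\mathcal E_-$.

\begin{lemma}\label{lem:convex}
Let $X=NN^T\in\mathcal X$, with $N$ lower triangular and frame $(J,u)$.
\begin{enumerate}
\item[(i)] The points of $\mathcal X$ are the matrices $Ne^BN^T$ with $B$ admissible.
\item[(ii)] Along $X(s)=Ne^{sB}N^T$, with $B$ admissible, each function $\log\det X(s)_{[j]}$ is convex, with derivative $\Tr B_{[j]}$ at $s=0$. If $B\ne0$, it is strictly convex for some $j<n$.
\item[(iii)] For any real numbers $z_i$, the derivative of $\mathcal F(X(s))$ at $s=0$ vanishes for all admissible $B$ if and only if $Z\mathcal E_+\perp\mathcal E_-$. If this holds and $z_1<\dots<z_n$, then $X$ is the unique minimiser of $\mathcal F$.
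\end{enumerate}
\end{lemma}

\begin{proof}
(i) Every positive definite matrix is $Ne^BN^T$ for a unique symmetric $B$. The equations \eqref{eq:X} become $Se^BS=e^{-B}$ and $e^Bu=u$, that is, $SBS=-B$ and $Bu=0$.

(ii) Since $N$ is triangular, $\det X(s)_{[j]}=\det X_{[j]}\det(e^{sB})_{[j]}$. Diagonalising $B$ and using the Cauchy--Binet formula, we see that the last factor is a sum of exponentials in $s$ with nonnegative coefficients. Its logarithm is therefore affine or strictly convex. The first two derivatives of this logarithm at $s=0$ are $\Tr B_{[j]}$ and $\sum_{i\le j<m}B_{im}^2$.

If it is affine for every $j<n$, then $B$ is diagonal. In that case $Ne^{B/2}$ is a lower triangular factor of $X(1)$ with the same frame $(J,u)$. By \eqref{eq:polygon}, $X(1)$ and $X$ have the same leading minors, so $B=0$.

(iii) Admissible matrices are traceless, so the derivative equals $\sum_i(z_n-z_i)B_{ii}=-\Tr(ZB)$. They are spanned by the matrices $\xi\eta^T+\eta\xi^T$ with $\xi\in\mathcal E_+$, $\eta\in\mathcal E_-$. This proves the first claim, and the second follows from (i) and (ii).
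\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:angles}]
Let $U_j^\pm\in\R^n$ be the rows of the matrices in Proposition~\ref{prop:U}, and put
\[
N_j=\tfrac12(U_j^++U_j^-),\qquad N_j'=\tfrac12(U_j^+-U_j^-).
\]
By \eqref{eq:U1}, the rows $N_1,\dots,N_n$ form a lower triangular matrix $N$ with $\det(NN^T)_{[j]}=\theta_j$. Also $N_j'$ is supported on the indices $i>j$, so $\langle N_m,N_j'\rangle=0$ for $m\le j$.

We have $U_n^\pm=N_n$ and $x_n^\pm=\sigma p$. The first equation in \eqref{eq:U2} therefore shows that $u=\sigma N_n/\sqrt p$ is a unit vector and that $\langle U_j^\pm,u\rangle=x_j^\pm/\sqrt p$. Hence $Nu=a/\sqrt p$, and the projection of $U_j^\pm$ to $u^\perp$ is
\[
\bar U_j^\pm=U_j^\pm-\frac{x_j^\pm}{x_n^\pm}\,U_n^\pm .
\]
The coefficients of this combination of rows annihilate $x^\pm$. So \eqref{eq:U2} gives
\[
\langle\bar U_j^+,\bar U_m^-\rangle=0,\qquad \langle\bar U_j^+,Z\bar U_m^-\rangle=0\qquad\text{for all }j,m.
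\]
As $N$ is invertible, the vectors $\bar U_j^\pm$ together span $u^\perp$. We can thus define a frame by $Ju=0$ and $J\bar U_j^\pm=\mp\bar U_j^\pm$, and it satisfies $Z\mathcal E_+\perp\mathcal E_-$.

Finally, $JN_j=-N_j'+b_ju/\sqrt p$, so $\langle N_m,JN_j\rangle=a_mb_j/p$ for $m\le j$. This establishes \eqref{eq:frame}. Hence $X=NN^T$ lies in $\mathcal X$, and it is the unique minimiser by Lemma~\ref{lem:convex}.
\end{proof}

\begin{example}[Multi-Eguchi--Hanson]
If $Q$ is positive definite, then $\mathcal X=\{T\}$ and $\theta_j=(a_j+b_j)/p$, whatever the rod lengths. For $\kappa_1=\dots=\kappa_{n-1}=2$ we have $a_j=j$, $b_j=n-j$ and $p=n$, so the metric is always smooth.
\end{example}

\subsection{Nonexistence}

We now specialise to smooth instantons. We will use Springer's theorem in the following form~\cite[Chapter VII, \S2]{Lam}: two nondegenerate quadratic forms over a field of characteristic not $2$ that become isometric over an extension of odd degree are already isometric.

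\begin{theorem}\label{th:form}
For a toric ALE instanton, the quadratic form $Q\oplus\langle p\rangle$ is isometric over $\Q(\sqrt{-1})$ to a sum of $n$ squares.
\end{theorem}

\begin{proof}
Consider the following equations, with rational coefficients, for a symmetric matrix $X$:
\begin{equation}\label{eq:system}
XT^{-1}X=T,\qquad Xe_n=Te_n,\qquad \det X_{[j]}=1\quad(1\le j\le n).
\end{equation}
Since every $\theta_j=1$, the minimiser in Theorem~\ref{th:angles} is a solution, and $\min\mathcal F=0$. Any real solution is positive definite by Sylvester's criterion. It therefore lies in $\mathcal X$ and has $\mathcal F=0$, so it is the minimiser. Thus \eqref{eq:system} has exactly one real solution $X$.

By the Tarski--Seidenberg principle, a polynomial system over $\Q$ with a real solution has a solution in real algebraic numbers. Hence the entries of $X$ generate a number field $K\subset\R$. Any embedding $K\to\R$ sends $X$ to a real solution of \eqref{eq:system}, so it is the inclusion. The non-real embeddings come in conjugate pairs, and therefore $[K:\Q]$ is odd.

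Because its leading minors equal $1$, Gaussian elimination shows that $X$ is a sum of $n$ squares over $K$. The matrix $T^{-1}X$ is an involution of $K^n$ that is self-adjoint for $T$. Its two eigenspaces are orthogonal for both $T$ and $X$, and on them $X=T$ and $X=-T$ respectively. Hence $T$ and $X$ are isometric over $K(\sqrt{-1})$. This field has odd degree over $\Q(\sqrt{-1})$, so the result follows from Springer's theorem and \eqref{eq:TQ}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $\ell\equiv1\pmod4$ divide $p$ to the exact power $\nu\geq1$. Then $-1$ is a square in $\Q_\ell$, so by Theorem~\ref{th:form} the form $Q\oplus\langle p\rangle$ is a sum of squares over $\Q_\ell$. In particular its Hasse invariant is $1$. Recall that for a diagonal form $\langle d_1,\dots,d_n\rangle$ this invariant is the product of Hilbert symbols $\prod_{i<j}(d_i,d_j)_\ell$~\cite[Chapters III, IV]{Serre}.

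Let $Q'$ be $Q$ with its first row and column removed. Then $\det Q'=\sigma b_1$ is prime to $p$, so $Q'$ can be diagonalised over $\Z_\ell$ with unit entries. Since signs are squares,
\[
Q\oplus\langle p\rangle\cong Q'\oplus\langle pb_1,p\rangle\qquad\text{over }\Q_\ell .
\]
The Hilbert symbol of two units is trivial, and $(p,p)_\ell=(-1,p)_\ell=1$. The Hasse invariant is therefore
\[
(b_1,p^2b_1)_\ell\,(pb_1,p)_\ell=(b_1,p)_\ell=\left(\frac{b_1}{\ell}\right)^{\nu}=\left(\frac{q}{\ell}\right)^{\nu}.
\]
If $\nu$ is odd, we conclude that $q$ is a square modulo $\ell$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:density}]
Let $\omega(p)$ be the number of primes $\ell\equiv1\pmod4$ that divide $p$ to an odd power. By the Chinese remainder theorem, a proportion $2^{-\omega(p)}$ of the units modulo $p$ satisfy the conclusion of Theorem~\ref{th:main}. Any multiplicative function with $0\le F\le1$ obeys~\cite{HR}
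\[
\sum_{m\le x}F(m)=O\Bigg(\frac{x}{\log x}\exp\sum_{\ell\le x,\ \ell\text{ prime}}\frac{F(\ell)}{\ell}\Bigg).
\]
For $F=2^{-\omega}$ the sum over primes is $\frac34\log\log x+O(1)$, by Mertens' theorem for the two odd classes modulo $4$. The number of pairs that are not excluded is thus at most $x\sum_{p\le x}2^{-\omega(p)}=O(x^2(\log x)^{-1/4})$.
\end{proof}

\begin{remark}
For $p=5$ and $p=10$, Theorem~\ref{th:main} forces $q\equiv\pm1\pmod p$. Combined with~\cite{ADN3}, this shows that every toric ALE instanton with $|\Gamma|\le6$ or $|\Gamma|=10$ is a multi-Eguchi--Hanson metric.
\end{remark}

\section{Almost smooth instantons}\label{sec:almost}

In this section we prove Theorem~\ref{th:almost}. For a chain $v$ define
\[
\Theta(v)=\inf_{X\in\mathcal X}\ \max_{0<j<n}\det X_{[j]},
\]
with $\Theta(v)=\infty$ if $\det(v_0,v_n)=0$. We call $v$ \emph{subcritical} if $\Theta(v)\le1$. A \emph{subchain} is a segment $(v_r,\dots,v_s)$ with $s\ge r+2$. We first show that a minimal subcritical chain carries a metric whose cone angles all equal $2\pi\Theta(v)$. We then construct such chains with $\Theta(v)$ close to $1$.

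\subsection{Gluing frames}

We say that a frame \emph{realises} $v$ with angles $\theta_0,\dots,\theta_n>0$ if its polygon is $V_j=\pm\Phi v_j/\theta_j$ for a linear map $\Phi$ with $\det\Phi>0$. This forces $\det(v_0,v_n)\ne0$. By \eqref{eq:polygon}, each $X\in\mathcal X$ gives a frame that realises $v$ with $\theta_j=\det X_{[j]}$ and $\theta_0=\theta_n=1$. We need the following converse.

\begin{lemma}\label{lem:realise}
If a frame realises $v$ with angles $\theta_j$, then there is $X\in\mathcal X$ with $\det X_{[j]}\le\theta_j/\min(\theta_0,\theta_n)$ for all $j$.
\end{lemma}

\begin{proof}
Choose $c$ so that every $\mu_j=\beta_j+c\alpha_j$ is nonzero. Then $J+c\,uu^T=CDC^T$, with $C$ lower triangular and $D=\diag(\sgn(\mu_{j-1}\mu_j))$. With $w=C^{-1}u$, the logarithmic derivative of the $j$-th minor with respect to $c$ is
\begin{equation}\label{eq:logder}
\alpha_j/\mu_j=\sum_{i\le j}D_{ii}w_i^2 .
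\end{equation}
Hence $\det(V_{j-1},V_j)=|\mu_{j-1}\mu_j|w_j^2\ge0$. All the signs in $V_j=\pm\Phi v_j/\theta_j$ are therefore equal, and we may take them to be positive. Then $\Phi v_0=(\theta_0,0)$ and $\Phi v_n=(0,\sigma\theta_n)$. By \eqref{eq:minors},
\[
\theta_j\mu_j=\frac{\theta_0b_j+c\,\theta_na_j}{p}=\theta_0\det(G+c\,\hat a\hat a^T)_{[j]},\qquad \hat a=\sqrt{\frac{\theta_n}{\theta_0p}}\;a .
\]
So $G+c\,\hat a\hat a^T=\hat CD\hat C^T$, with $\hat C$ lower triangular and the same $D$, and \eqref{eq:logder} also holds for $\hat C^{-1}\hat a$ in place of $w$. After changing the signs of some columns of $\hat C$ we have $\hat C^{-1}\hat a=w$. The lower triangular matrix $N=\hat CC^{-1}$ then satisfies
\[
NJN^T=G,\qquad Nu=\hat a,\qquad \det(NN^T)_{[j]}=\theta_j/\theta_0 .
\]

Let $X_0=N(1-uu^T)N^T$ and $X=X_0+aa^T/p$. Then $X=\tilde N\tilde N^T$ for $\tilde N=N(1+(\sqrt{\theta_0/\theta_n}-1)uu^T)$, and $\tilde N$ satisfies \eqref{eq:frame}. So $X\in\mathcal X$. Since $X_0$ is positive semidefinite, $\det(X_0+t\,aa^T/p)_{[j]}=d_j+td_j'$ with $d_j,d_j'\ge0$. Taking $t=\theta_n/\theta_0$ and $t=1$ gives
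\[
\theta_j=\theta_0d_j+\theta_nd_j'\ge\min(\theta_0,\theta_n)\det X_{[j]} .\qedhere
\]
\end{proof}

Given frames $(J,u)$ on $\R^n$ and $(J',u')$ on $\R^m$, we can \emph{glue} the second into the $i$-th coordinate of the first. This is an algebraic analogue of the bubbling studied in~\cite{LS1}. Let
\[
\iota:\R^n\to\R^{i-1}\oplus\R^m\oplus\R^{n-i}
\]
be the isometric embedding that sends the $i$-th basis vector to $u'\in\R^m$ and preserves the other coordinates. Then $(\iota J\iota^T+J',\iota u)$ is a frame, and we claim that its polygon is
\begin{equation}\label{eq:glue}
V_0,\dots,V_{i-1},\qquad \beta_l'V_{i-1}+\alpha_l'V_i\quad(1\le l\le m),\qquad \alpha_m'V_{i+1},\dots,\alpha_m'V_n .
\end{equation}

To check this, put $S=J+c\,uu^T$. In the leading block of $\iota S\iota^T+J'$ of size $i-1+l$, the Schur complement of $S_{[i-1]}$ is $(J'+t\,u'u'^T)_{[l]}$ with $t=\det S_{[i]}/\det S_{[i-1]}$. The minor is therefore $\beta_l'\det S_{[i-1]}+\alpha_l'\det S_{[i]}$. As a polynomial identity in $S$, this also holds when $S_{[i-1]}$ is singular. The later blocks are orthogonal sums of some $S_{[j]}$ and the restriction of $J'$ to $u'^\perp$, whose determinant is $\alpha'_m=\pm1$.

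We will use two special cases.
\begin{enumerate}
\item[(a)] Take $u'=(\sqrt{1-t},\sqrt t)$ and $J'=\pm(1-u'u'^T)$, where $0<t<1$. This inserts the vertex $\pm tV_{i-1}+(1-t)V_i$. Thus, for any $w=\xi V_{i-1}+\eta V_i$ with $\xi\eta\ne0$, we may insert one of the vectors $\pm w/(|\xi|+|\eta|)$.
\item[(b)] Take
\[
u'=\frac1{\sqrt2}\begin{pmatrix}1\\0\\1\end{pmatrix},\qquad J'=\frac1{\sqrt2}\begin{pmatrix}0&1&0\\1&0&-1\\0&-1&0\end{pmatrix},
\]
whose polygon is $(1,0)$, $(0,\frac12)$, $(-\frac12,0)$, $(0,-1)$. Up to signs, this replaces the pair $v_{i-1},v_i$ by $v_{i-1},v_i,v_{i-1},v_i$, with angles $\theta_{i-1},2\theta_i,2\theta_{i-1},\theta_i$.
\end{enumerate}

\begin{proposition}\label{prop:minimal}
Suppose that $v$ is subcritical and that no proper subchain of $v$ is subcritical. Then there is a conical toric ALE instanton with rod vectors $v$ and $\theta_1=\dots=\theta_{n-1}=\Theta(v)$.
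\end{proposition}

\begin{proof}
Write $\Theta=\Theta(v)$. The set of frames is compact. By \eqref{eq:polygon}, the frames of a minimising sequence subconverge to a frame that realises $v$ with $\theta_0=\theta_n=1$ and all other angles in $(0,\Theta]$. By Lemma~\ref{lem:realise}, the infimum is attained at some $X\in\mathcal X$. Let $(J,u)$ be the frame of a lower triangular factor of $X$, and now let $\theta_j=\det X_{[j]}$.

Call an index $0<j<n$ active if $\theta_j=\Theta$. By Lemma~\ref{lem:convex}, no admissible $B$ has $\Tr B_{[j]}<0$ for all active $j$. By Gordan's alternative, a nontrivial nonnegative combination of these linear functionals of $B$ vanishes. Write its coefficients as $z_{j+1}-z_j$. We obtain numbers $z_1\le\dots\le z_n$, not all equal, such that $Z\mathcal E_+\perp\mathcal E_-$ and such that $z_j<z_{j+1}$ only for active $j$.

If the $z_i$ are distinct, every index is active and $X$ minimises $\mathcal F$. The claim then follows from Theorems~\ref{th:KL} and~\ref{th:angles}.

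Otherwise $Z$ has an eigenspace $\R^I$, where $I=\{r+1,\dots,s\}$, $s\ge r+2$ and $(r,s)\ne(0,n)$. Since $Z\mathcal E_+\perp\mathcal E_-$, the skew form $[Z,J]$ vanishes on $u^\perp\times u^\perp$. Hence $[Z,J]=uw^T-wu^T$ for some $w\perp u$. Its $I\times I$ block is zero, so the restrictions of $u$ and $w$ to $I$ are linearly dependent. Thus
\[
\mathcal E=\{\xi\in\R^I\ |\ \xi\perp u,\ \xi\perp w\}
\]
has codimension at most one in $\R^I$.

If $\xi\in\mathcal E$, then $[Z,J]\xi=0$, so $J\xi\in\R^I$. Since $J^2\xi=\xi$, it follows that $[Z,J]J\xi=0$, and as $J\xi\perp u$ this gives $J\xi\perp w$. So $J$ preserves $\mathcal E$. We cannot have $\mathcal E=\R^I$, since then $V_{r+1}$ would be a multiple of $V_r$.

Let $u'\in\R^I$ be a unit normal to $\mathcal E$, and let $J'$ equal $J$ on $\mathcal E$ and vanish on $u'$. Then $(J,u)$ is obtained by gluing $(J',u')$ into the frame induced on $\mathcal E^\perp$. By \eqref{eq:glue}, the polygon of $(J',u')$ is $V_l'=\Phi v_{r+l}/\theta_{r+l}$ for an invertible linear map $\Phi$, and $\det\Phi>0$ because $\det(V_0',V_1')=(u_1')^2\geq0$. Hence $(J',u')$ realises $(v_r,\dots,v_s)$ with angles $\theta_r,\dots,\theta_s$.

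Each of $r,s$ is either active or an end of the chain, so $\min(\theta_r,\theta_s)\ge\Theta$. The angles in between are at most $\Theta$. By Lemma~\ref{lem:realise} this proper subchain is subcritical, which is a contradiction.
\end{proof}

\subsection{Long runs}

A \emph{run of order $m$} in a chain is a sequence of $2m+2$ consecutive vectors that alternate, up to sign, between two vectors. It is \emph{interior} if it includes neither end of the chain. Lengthening a long run increases $\Theta$ by at most a small factor, but a sufficiently long run prevents the chain from being subcritical.

\begin{lemma}\label{lem:runs}
Let $v$ be a chain with $\det(v_0,v_n)\neq0$.
\begin{enumerate}
\item[(i)] If $v'$ is obtained by increasing the order of an interior run from $m$ to $m+1$, then $\Theta(v')\le2^{1/(m+1)}\Theta(v)$.
\item[(ii)] If $v$ is subcritical, then $p\ge2$.
\item[(iii)] If $v$ is subcritical and $|a_j|,|b_j|\le C$ for all $j$, then the order of every interior run is bounded in terms of $C$.
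\end{enumerate}
\end{lemma}

\begin{proof}
As in the previous proof, $\Theta(v)$ is attained at some $X=NN^T$, with $N$ lower triangular, frame $(J,u)$ and minors $\theta_j$.

(i) The run splits into $m+1$ disjoint consecutive pairs. Applying move (b) to any one of them gives the chain $v'$. By Lemma~\ref{lem:realise} we get $m+1$ points of the space $\mathcal X$ for $v'$. Each has minors at most $\Theta(v)$ on the finite rods, apart from two minors that are at most $2\Theta(v)$, and these exceptional positions are disjoint. By Lemma~\ref{lem:convex}, the set of vectors that dominate $(\log\det X_{[j]})_j$ for some $X\in\mathcal X$ is convex. Averaging gives the claim.

(ii) Since $N_{11}u_1=1/\sqrt p$, we have $\theta_1=1/(pu_1^2)$. If $u_1^2=1$, then the first row of $J$ vanishes, and hence so does that of $G$. This is impossible, because $G_{1,n-1}=\sigma/p$. Therefore $1\ge\theta_1>1/p$.

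(iii) We first bound the rows $N_j$ of $N$. Choose $c=\pm1$ so that $y=(b_j+ca_j)/p\ne0$, and let $S=J+c\,uu^T$. The first $j$ entries of the $j$-th column of $NSN^T$ are $ya_1,\dots,ya_j$. Thus, regarding $N_j$ as a vector in $\R^j$, we have $S_{[j]}N_j=y\sqrt p\,u_{[j]}$. As $S$ is orthogonal, all singular values of $S_{[j]}$ are at most $1$, so the smallest is at least $|\det S_{[j]}|=|y|/\theta_j$. Hence $|N_j|\le\theta_j\sqrt p\le\sqrt C$.

By \eqref{eq:plucker}, \eqref{eq:GT} and \eqref{eq:frame},
\[
\sgn(l-j)\det(v_j,v_l)=\frac{a_jb_l+b_ja_l}{p}-2\langle N_j,JN_l\rangle .
\]
Suppose that a run of order $m$ starts at $j_0$. For $j=j_0+2r$ and $l=j_0+2s+1$, with $0\le r,s\le m$, we have $\det(v_j,v_l)=(-1)^{r+s}$. So there are vectors $\xi_r,\eta_s\in\R^{n+2}$, with norms at most some $C'$ depending only on $C$, such that
\[
\sgn(s-r+\tfrac12)=\langle\xi_r,\eta_s\rangle .
\]
We finish with the classical argument that triangular truncation is unbounded~\cite{KP}. By Hilbert's inequality, the matrix $(1/(s-r+\frac12))$ has operator norm at most $\pi$. Therefore
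\[
\sum_{r,s=0}^m\frac1{|s-r+\frac12|}=\sum_{r,s=0}^m\frac{\langle\xi_r,\eta_s\rangle}{s-r+\frac12}\le\pi C'^2(m+1).
\]
The left-hand side grows like $2m\log m$, so $m$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:almost}]
Let $\mathsf f_0=(1,0)$, $\mathsf f_1=(0,1)$ and $\mathsf f_{h+1}=\mathsf f_h+\mathsf f_{h-1}$. Then $|\det(\mathsf f_h,\mathsf f_{h'})|=F_{|h-h'|}$, where $F_0=0$, $F_1=F_2=1,\dots$ are the Fibonacci numbers.

Given $d\geq3$ and nonnegative integers $m_0,\dots,m_{2d-1}$, consider the walk from $0$ to $2d$ that crosses the edge $\{h,h+1\}$ exactly $2m_h+1$ times in succession before moving on to the next edge. Replacing each vertex $h$ by $\pm\mathsf f_h$, with signs fixed by \eqref{eq:chain}, gives a chain with a run of order $m_h$ for each $h$. We always take $m_0=m_{2d-1}=0$ and call the other orders \emph{free}. Fix $m\ge1$ with $2^{-1/(m+1)}>1-\varepsilon$.

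\medskip
\noindent\emph{Step 1: if all free orders equal $m$ and $d$ is large, the chain is subcritical.}
At first set $m_{d-1}=m_d=0$ instead, so that $\mathsf f_d$ occurs only once. Start from the frame on $\R^1$, whose polygon we identify with $v_0,\sigma v_n$. Use move (a) to insert $\mathsf f_d$. It acquires the angle $\theta_*=2F_d/F_{2d}$.

Next insert the vectors $v_1,v_2,\dots$ that precede $\mathsf f_d$, each between its predecessor and $\mathsf f_d$. With $\delta_j=|\det(v_j,\mathsf f_d)|\ge1$, move (a) gives
\[
\theta_j=\frac{\delta_j\theta_{j-1}+\theta_*}{\delta_{j-1}},\qquad\text{so}\qquad
\theta_j=\frac{\delta_j}{F_d}+\theta_*\sum_{i=1}^j\frac{\delta_j}{\delta_{i-1}\delta_i}\le\frac{\delta_j}{F_d}+2n\theta_* .
\]
Here we used that $\delta_j\le2\delta_i$ for $i\le j$, since the walk never retreats by more than one step. The vectors after $\mathsf f_d$ are inserted symmetrically.

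Now $n\le2d(2m+1)$, so $n\theta_*\to0$ as $d\to\infty$. Also $\delta_j/F_d\le F_{d-1}/F_d\le\frac23$ for $j\geq1$. So for large $d$ all the angles are at most $1$, and those of $\mathsf f_d$ and its two neighbours in the chain tend to zero. Apply move (b) $m$ times on each side of $\mathsf f_d$ to restore $m_{d-1}=m_d=m$. The new angles are at most $2^m$ times the largest of these three, so they also tend to zero. Lemma~\ref{lem:realise} proves the claim, and we fix such a $d$.

\medskip
\noindent\emph{Step 2: if all free orders are sufficiently large, no subchain is subcritical.}
By Lemma~\ref{lem:runs}(ii), a subcritical subchain goes from some $\mathsf f_h$ to some $\mathsf f_{h'}$ with $h'\ge h+3$. It therefore contains an interior run of free order $m_{h+1}$. All of its determinants are at most $F_{2d}$ in absolute value, so Lemma~\ref{lem:runs}(iii) bounds $m_{h+1}$ in terms of $d$.

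\medskip
\noindent\emph{Step 3: conclusion.}
Pass from the chain in Step 1 to one in Step 2 by increasing one free order by $1$ at a time. At some stage there is a subcritical subchain before a certain $m_h\ge m$ is increased, and none afterwards. Let $v$ be a shortest subcritical subchain before the increase.

The $h$-th run must be interior to $v$, since otherwise $v$ would still occur as a subchain afterwards. So $v$ is lengthened to a subchain $v'$ with $\Theta(v')>1$. By Lemma~\ref{lem:runs}(i),
\[
1-\varepsilon<2^{-1/(m+1)}<\Theta(v)\le1 .
\]
Proposition~\ref{prop:minimal} now gives a conical toric ALE instanton whose cone angles all equal $2\pi\Theta(v)$. Its nondegenerate intersection form is indefinite, because $\kappa_j=0$ inside the run.
\end{proof}

\end{document}
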